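\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\one}{\mathbf{1}}

\title{Exterior Differential Hopf Algebras\\ from Tensor Powers of First Order Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bespalov and Drabant showed that a first order bicovariant differential
calculus over a Hopf algebra in a braided abelian category extends to a
differential Hopf algebra on its exterior algebra. We give a short proof.
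A first order calculus is a differential algebra concentrated in degrees
$0$ and $1$. Up to degree $N$, the iterated comultiplication embeds the
exterior algebra into the $N$th tensor power of this differential algebra.
Multiplication, comultiplication and differential are then obtained by
restriction, and the universal property follows in the same way.

\medskip\noindent
{\em 2020 Mathematics Subject Classification:} 16T05, 18M15, 18E10, 58B32
\end{abstract}

\section*{Introduction}

The differential forms on a Lie group can be multiplied, differentiated and
pulled back along the group law. Woronowicz carried the first two operations
over to a Hopf algebra $H$ over a field \cite{Wor}. From a first order
bicovariant calculus $\dif:H\to X$ he built an exterior algebra $X^\wedge$,
the quotient of the tensor algebra of $X$ over $H$ by the kernel of an
antisymmetrizer, and he extended $\dif$ to it. Brzezi\'nski supplied the third
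operation by showing that $X^\wedge$ is a differential Hopf algebra \cite{Brz}.
Bespalov and Drabant proved both results for Hopf algebras in braided abelian
categories \cite[Theorem 4.21]{BD2}. Their theorem is the subject of this
article.

The difficulty is that the relations of $X^\wedge$ are not known explicitly
and need not be quadratic. Several ways around it have been found. In
\cite{Wor,BD2} an invariant form $\theta$ is adjoined to $X$, and the
differential is the commutator with $\theta$. The Hopf structure in \cite{BD2}
comes from braided multinomial identities and from a theorem on bialgebra
projections. Over a field, Majid and Tao define a differential recursively, as
a coderivation, on the bosonization of a braided shuffle algebra \cite{MT}.
Majid starts from the Maurer--Cartan equation and proves a commutation formula
for the cobar differential and the antisymmetrizers \cite[Section 2.3]{Ma2}.
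We also refer to \cite{Sch} for the differential Hopf algebras attached to
first order calculi, and to \cite{FLT} for maximal prolongations in monoidal
additive categories.

Our proof uses an algebra in which the differential is already present. The
first order calculus $E=(H\xrightarrow{\dif}X)$ is a differential algebra,
and therefore so is its tensor power $E^{\otimes N}$. Call the differential
$\Dif$. The iterated comultiplication $\delta_N:E\to E^{\otimes N}$ extends to
an algebra morphism
\[
 \phi_N:X^\wedge\longrightarrow E^{\otimes N}
\]
which is a monomorphism in degrees $\le N$. In the notation of elements,
bicovariance gives
\[
 \phi_N(h_0\,\dif h_1\cdots\dif h_n)
 =\delta_N(h_0)\,\Dif\delta_N(h_1)\cdots\Dif\delta_N(h_n).
\]
So the image of $\phi_N$ is stable under $\Dif$, and $X^\wedge$ inherits a
differential. Its comultiplication is inherited from
$E^{\otimes(M+N)}=E^{\otimes M}\otimes E^{\otimes N}$. For a Lie group $G$,
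the map $\phi_N$ pulls a form back along the product $G^N\to G$ and discards
the terms of degree at least two in any one factor.

No shuffle identities, crossed modules or bosonization are needed, and the
differential never has to be commuted with an antisymmetrizer. We quote only
the tensor product and the braiding of Hopf bimodules, which are required to
define the antisymmetrizer.

The embedding has well known relatives. That an iterated comultiplication
produces a braided symmetrizer is basic to the theory of Nichols algebras and
quantum shuffles \cite{Nic,Ros}, and the expansion in Proposition~\ref{embed}
is akin to Majid's braided binomial theorem \cite{Ma1}. Feigin's homomorphisms
also consist of an iterated comultiplication followed by a projection of each
factor \cite{Ber,Fu}. The closest construction of a differential is the shuffle
calculus of \cite{MT}, which likewise contains $X^\wedge$ as a subalgebra.
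There the differential of the large algebra has to be constructed and its
properties verified. To our knowledge, the use of the tensor product
differential of $E^{\otimes N}$ for this purpose is new.

Chapter~\ref{prelim} fixes the definitions. Chapter~\ref{powers} constructs
the embeddings $\phi_N$ and the Hopf algebra $X^\wedge$.
Chapter~\ref{calculi} proves the main theorem and the universal property.
The appendix proves two standard facts about antipodes.

\section{Preliminaries and Notations}\label{prelim}

Throughout, $\C$ is an abelian braided monoidal category, taken to be strict,
with unit object $\one$ and braiding $\Psi$. The tensor product is bi-additive,
and $f\otimes g$ is an epimorphism (a monomorphism) whenever $f$ and $g$ are.
These are the $\otimes$-factor braided abelian categories of \cite{BD2}.
We write composition as juxtaposition. Morphisms will be constructed by the
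following observation, applied degree by degree.

\begin{lemma}\label{descent}
Let $p:U\to V$ be an epimorphism and $f:U\to W$ a morphism. Suppose that
$j_\iota f=g_\iota p$ for families $j_\iota:W\to W_\iota$ and
$g_\iota:V\to W_\iota$, and that at least one $j_\iota$ is a monomorphism.
Then $f=\bar fp$ for a unique $\bar f:V\to W$, and $j_\iota\bar f=g_\iota$
for all $\iota$.
\end{lemma}

\begin{proof}
The monomorphic $j_\iota$ shows that $f$ vanishes on the kernel of $p$, so $f$
factors through $p$. Now cancel $p$ in $j_\iota\bar fp=g_\iota p$.
\end{proof}

\subsection*{Graded Algebras and Differential Calculi}

Graded objects are indexed by $\mathbb N_0$. On $U_k\otimes V_l$ the braiding
is $(-1)^{kl}\Psi$, and the differential of a tensor product of complexes is
$\dif\otimes\id+(-1)^k\,\id\otimes\dif$. Graded objects and complexes thus form
braided monoidal categories. A \emph{differential algebra} (\emph{differential
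Hopf algebra}) is an algebra (Hopf algebra) in the category of complexes.
As in every braided category, a tensor product of algebras is an algebra with
multiplication $(\m\otimes\m)(\id\otimes\Psi\otimes\id)$. In particular, a
tensor product of differential algebras is a differential algebra.

For morphisms $f,g$ with values in an algebra we put $f\cdot g=\m(f\otimes g)$.
A graded algebra $Y$ is \emph{generated in degrees $\le1$} if the products
$Y_1^{\otimes n}\to Y_n$ are epimorphisms for all $n\ge1$. An algebra morphism
on such a $Y$ is determined by its components of degrees $0$ and $1$.

\begin{definition}
A differential algebra $Y$ is a \emph{differential calculus} if
$\id\cdot\dif:Y_0\otimes Y_n\to Y_{n+1}$ is an epimorphism for all $n$. The
\emph{maximal differential calculus} of a differential algebra $Y$ is the
subalgebra generated by $Y_0$ and the image of
$\id\cdot\dif:Y_0\otimes Y_0\to Y_1$, with the restricted differential.
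\end{definition}

Given a graded algebra $Y$ and a morphism $\dif:Y_0\to Y_1$, put
\begin{equation}\label{uv}
 u_n=\id\cdot\dif\cdot\ldots\cdot\dif:Y_0^{\otimes(n+1)}\to Y_n,\qquad
 v_n=\dif\cdot\dif\cdot\ldots\cdot\dif:Y_0^{\otimes(n+1)}\to Y_{n+1}.
\end{equation}
In a differential algebra $\dif u_n=v_n$, and so
$u_{n+1}=(\id\cdot\dif)(\id\otimes u_n)$. Hence a differential algebra is a
differential calculus if and only if all $u_n$ are epimorphisms. In that case
it is generated in degrees $\le1$. The next lemma is standard.

\begin{lemma}\label{chain}
Let $f:Y\to Z$ be a morphism of graded algebras from a differential calculus
to a differential algebra. If $f\dif=\dif f$ on $Y_0$, then $f\dif=\dif f$.
\end{lemma}

\begin{proof}
We have $f\dif u_n=fv_n=v_nf_0^{\otimes(n+1)}=\dif u_nf_0^{\otimes(n+1)}
=\dif fu_n$. Cancel $u_n$.
\end{proof}

\subsection*{Hopf Bimodules}

Fix a Hopf algebra $(H,\m,\eta,\Delta,\varepsilon,S)$ in $\C$. A \emph{Hopf
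bimodule} is an $H$-bimodule with actions $\mu_l,\mu_r$ which is also an
$H$-bicomodule, such that the coactions $\nu_l,\nu_r$ are bimodule morphisms
for the diagonal actions.

\begin{definition}
A \emph{first order bicovariant differential calculus} over $H$ is a Hopf
bimodule $X$ with a bicomodule morphism $\dif:H\to X$ such that
$\dif\,\m=\mu_r(\dif\otimes\id)+\mu_l(\id\otimes\dif)$ and
$\mu_l(\id\otimes\dif)$ is an epimorphism.
\end{definition}

By \cite[Sections 3.4 and 4]{BD1}, Hopf bimodules form a pre-braided monoidal
category with unit $H$. The tensor product is the coequalizer
$\lambda:U\otimes V\to U\otimes_HV$ of $\mu_r\otimes\id$ and $\id\otimes\mu_l$,
with the outer actions and the codiagonal coactions. There is a monomorphism
$\rho:U\otimes_HV\to U\otimes V$ with
\begin{equation}\label{rho}
 \rho\lambda=(\mu_r\otimes\mu_l)(\id\otimes\Psi_{H,H}\otimes\id)
 (\nu_r\otimes\nu_l).
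\end{equation}
(A left inverse is recalled in Lemma~\ref{split}.) The pre-braiding
$\sigma:V\otimes_HU\to U\otimes_HV$, in the form in which \cite{BD2} defines
it, is given by
\begin{equation}\label{sigma}
 \rho\sigma\lambda=(\mu_l\otimes\mu_r)(\id\otimes\Psi_{V,U}\otimes\id)
 (\nu_l\otimes\nu_r).
\end{equation}

Let $Y$ be a graded algebra and $f_0:H\to Y_0$ an algebra morphism, so that
every $Y_k$ is an $H$-bimodule. If $a:U\to Y_k$ and $b:V\to Y_l$ are bimodule
morphisms, then $a\cdot b=(a\bullet b)\lambda$ for a unique bimodule morphism
$a\bullet b:U\otimes_HV\to Y_{k+l}$. The product $\bullet$ is bi-additive,
associative, and natural in $U$ and $V$.

The tensor algebra $T$ of a Hopf bimodule $X$ has components $T_0=H$ and
$T_n=X^{\otimes_Hn}$ and multiplication $\lambda$. It is generated in degrees
$\le1$. A pair consisting of an algebra morphism $f_0:H\to Y_0$ and a bimodule
morphism $f_1:X\to Y_1$ extends to the algebra morphism $\hat f:T\to Y$ with
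$\hat f_n=f_1^{\bullet n}$.

\begin{definition}\label{ext}
Let $\sigma_a$ be $\sigma$ acting on the factors $a,a+1$ of $T_n$. For a
reduced expression $w=t_{a_1}\cdots t_{a_\ell}$ of $w\in S_n$ in adjacent
transpositions, put $\ell(w)=\ell$ and
$\sigma_w=\sigma_{a_1}\cdots\sigma_{a_\ell}$. The \emph{antisymmetrizer} is
\[
 A_n=\sum_{w\in S_n}(-1)^{\ell(w)}\sigma_w:T_n\to T_n .
\]
We denote by $p:T\to X^\wedge$ the graded epimorphism whose $n$th component is
the coimage of $A_n$. Thus $X^\wedge_0=H$ and $X^\wedge_1=X$.
\end{definition}

\section{Tensor Powers and Exterior Hopf Algebras}\label{powers}

In this chapter $X$ is any Hopf bimodule. We embed $X^\wedge$, in any given
range of degrees, into a tensor power, and read off its Hopf structure.

\subsection*{The Embedding}

Let $E=(H,X,0,0,\ldots)$. It is a graded algebra through $\m,\mu_l,\mu_r$. It
is a graded coalgebra whose comultiplication is $\Delta$ on $H$ and
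$\nu_l+\nu_r$ on $X$. (In general it is not a bialgebra.) For $N\ge1$ let
$\delta_N:E\to E^{\otimes N}$ be the iterated comultiplication, with
$\delta_1=\id$. On $H$ it is an algebra morphism and a split monomorphism.
On $X$ we write
\[
 \delta_N=e^N_1+\cdots+e^N_N,\qquad
 e^N_j:X\to H^{\otimes(j-1)}\otimes X\otimes H^{\otimes(N-j)} .
\]
Coassociativity says that $\delta_{M+N}=(\delta_M\otimes\delta_N)\delta_2$.
In degree $1$ this reads
\begin{equation}\label{cut}
 e^{M+N}_i=(e^M_i\otimes\delta_N)\nu_r,\qquad
 e^{M+N}_{M+j}=(\delta_M\otimes e^N_j)\nu_l
 \qquad(i\le M,\ j\le N).
\end{equation}
Morphisms of this shape are easy to multiply.

\begin{lemma}\label{exchange}
Let $Y,Z$ be graded algebras with algebra morphisms $\alpha:H\to Y_0$ and
$\beta:H\to Z_0$. Let $U,V$ be Hopf bimodules, and $a:U\to Y_k$, $b:V\to Z_l$
bimodule morphisms. Then $a'=(a\otimes\beta)\nu_r$ and
$b'=(\alpha\otimes b)\nu_l$ are bimodule morphisms into $Y\otimes Z$ with
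respect to $(\alpha\otimes\beta)\Delta$, and
\[
 a'\bullet b'=(a\otimes b)\rho,\qquad
 b'\bullet a'=(-1)^{kl}(a'\bullet b')\sigma .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\nu_r$ and $\nu_l$ are bimodule morphisms.
By the definition of the product of $Y\otimes Z$ and the naturality of $\Psi$,
\begin{align*}
 a'\cdot b'&=(a\otimes b)(\mu_r\otimes\mu_l)
   (\id\otimes\Psi_{H,H}\otimes\id)(\nu_r\otimes\nu_l),\\
 b'\cdot a'&=(-1)^{kl}(a\otimes b)(\mu_l\otimes\mu_r)
   (\id\otimes\Psi_{V,U}\otimes\id)(\nu_l\otimes\nu_r).
\end{align*}
Compare with \eqref{rho} and \eqref{sigma}.
\end{proof}

By \eqref{cut} and induction on $N$, every $e^N_j$ is a bimodule morphism.
Hence $\delta_N$ extends to an algebra morphism
$\hat\delta_N:T\to E^{\otimes N}$.

\begin{proposition}\label{embed}
For every $N\ge1$ there is a unique graded morphism
$\phi_N:X^\wedge\to E^{\otimes N}$ with $\hat\delta_N=\phi_Np$. It is a
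monomorphism in degrees $\le N$.
\end{proposition}

\begin{proof}
Degree $0$ is clear, so let $n\ge1$. Write $e_j=e^N_j$. If $i<j$, split
$E^{\otimes N}$ between the factors $i$ and $j$. Then \eqref{cut} and
Lemma~\ref{exchange} give
\begin{equation}\label{anti}
 e_j\bullet e_i=-(e_i\bullet e_j)\sigma .
\end{equation}
Now expand $(\hat\delta_N)_n=(e_1+\cdots+e_N)^{\bullet n}$. A monomial with a
repeated index vanishes, since $E$ is zero in degrees $\ge2$. For
$j_1<\cdots<j_n$ and $w\in S_n$ put
$P_w=e_{j_{w(1)}}\bullet\cdots\bullet e_{j_{w(n)}}$. If $\ell(wt_a)>\ell(w)$,
that is $w(a)<w(a+1)$, then $P_{wt_a}=-P_w\sigma_a$ by \eqref{anti}. Thus
$P_w=(-1)^{\ell(w)}P_{\id}\,\sigma_w$, and
\[
 (\hat\delta_N)_n=\Bigl(\sum_{j_1<\cdots<j_n}
 e_{j_1}\bullet\cdots\bullet e_{j_n}\Bigr)A_n .
\]
This defines $\phi_N$. The terms in the bracket take values in different
direct summands of $E^{\otimes N}$. It is therefore enough to show that
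$e_1\bullet\cdots\bullet e_n$ is a monomorphism for $N\ge n$.

Put $R_n=e^n_1\bullet\cdots\bullet e^n_n$. For $N>n$, the first formula in
\eqref{cut} and the codiagonal form of the coaction of $T_n$ give
\begin{equation}\label{R}
 e^N_1\bullet\cdots\bullet e^N_n=(R_n\otimes\delta_{N-n})\nu_r .
\end{equation}
Take $N=n+1$ and multiply by $e^{n+1}_{n+1}=(\delta_n\otimes\id_X)\nu_l$.
Lemma~\ref{exchange} yields $R_{n+1}=(R_n\otimes\id_X)\rho$. Since $R_1=\id$,
all $R_n$ are monomorphisms. So is \eqref{R}, because $\nu_r$ and
$\delta_{N-n}$ are split by counits.
\end{proof}

\subsection*{The Hopf Structure}

\begin{proposition}\label{hopf}
There is a unique graded bialgebra structure on $X^\wedge$ such that $p$ is an
algebra morphism and the coalgebra structure in degrees $\le1$ is that of $E$.
It is a Hopf algebra, and all $\phi_N$ are algebra morphisms.
\end{proposition}

\begin{proof}
As $\hat\delta_N$ is multiplicative,
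$\phi_N\,p\,\m_T=\m(\phi_N\otimes\phi_N)(p\otimes p)$. By Lemma~\ref{descent}
the multiplication of $T$ descends to $X^\wedge$, and the $\phi_N$ are algebra
morphisms. Like $T$, the algebra $X^\wedge$ is generated in degrees $\le1$.
This gives uniqueness.

In degrees $\le1$ we may identify $X^\wedge\otimes X^\wedge$ with
$E\otimes E$. So $\delta_2$ extends to an algebra morphism
$f:T\to X^\wedge\otimes X^\wedge$. Then
\[
 (\phi_N\otimes\phi_N)f=\phi_{2N}\,p,
\]
since both sides are algebra morphisms which agree in degrees $\le1$. Now
$\phi_N\otimes\phi_N$ is a monomorphism in degrees $\le N$. By
Lemma~\ref{descent}, $f=\Delta p$ for an algebra morphism
$\Delta:X^\wedge\to X^\wedge\otimes X^\wedge$. Extend the counit of $H$ by
zero. The coalgebra axioms are equations between algebra morphisms, and they
hold in degrees $\le1$; hence they hold. The antipode exists by
Lemma~\ref{antipode}.
\end{proof}

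The exterior Hopf algebra $X^{\wedge_H}$ of \cite[Definition 3.14]{BD2} is the
coimage of the antisymmetrizer, with the product induced from $T$ and with
$H$ and $X$ in degrees $0$ and $1$. By the uniqueness in
Proposition~\ref{hopf} it is our $X^\wedge$.

\section{Differential Calculi and Exterior Differential Hopf Algebras}
\label{calculi}

Now let $(X,\dif)$ be a first order bicovariant differential calculus over $H$.
The theorem of \cite{BD2} includes a description of the higher order calculus
by means of Woronowicz's extended bimodule \cite{Wor}. We recall this object
in order to state the full result. It plays no part in the existence proof.

Let $H\oplus_\dif X$ be $H\oplus X$ with the direct sum left action and
coactions, and with the right action
\[
 \begin{pmatrix}\m&0\\ \mu_l(\id\otimes\dif)&\mu_r\end{pmatrix}.
\]
This action is associative and unital by the Leibniz rule. Its off-diagonal
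entry is left linear and a bicomodule morphism. So $H\oplus_\dif X$ is a Hopf
bimodule which contains $X$. The morphism
$\theta=\binom{\eta}{0}:\one\to H\oplus_\dif X$ satisfies
$\nu_l\theta=\eta\otimes\theta$ and $\nu_r\theta=\theta\otimes\eta$. On the
component of degree $n$ of $(H\oplus_\dif X)^\wedge$ put
$[\theta,-]=\theta\cdot\id-(-1)^n\,\id\cdot\theta$. In degree $0$ this equals
$\binom{0}{\dif}$.

\begin{theorem}\label{main}
Let $(X,\dif)$ be a first order bicovariant differential calculus over a Hopf
algebra $H$ in $\C$.
\begin{enumerate}
\item There is a unique differential $\dif^\wedge$ with $\dif^\wedge_0=\dif$
which makes $X^\wedge$ a differential algebra. With it, $X^\wedge$ is a
differential calculus and a differential Hopf algebra.
\item $\bigl((H\oplus_\dif X)^\wedge,[\theta,-]\bigr)$ is a differential
algebra, and $(X^\wedge,\dif^\wedge)$ is its maximal differential calculus.
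\end{enumerate}
\end{theorem}

\begin{proof}
(1) By the Leibniz rule $(E,\dif)$ is a differential algebra. Hence so is
$E^{\otimes N}$; let $\Dif$ be its differential. That $\dif$ is a bicomodule
morphism means $\delta_2\dif=\Dif\delta_2$ on $H$. By iteration,
\begin{equation}\label{bicov}
 \delta_N\dif=\Dif\delta_N\quad\text{on }H .
\end{equation}

Form the morphisms $u_n,v_n$ of \eqref{uv} in $X^\wedge$. All $u_n$ are
epimorphisms. Indeed $u_1$ is one by hypothesis. Hence so is
$\id\cdot u_1:X^\wedge_n\otimes H\otimes H\to X^\wedge_{n+1}$, and it factors
through $\id\cdot\dif:X^\wedge_n\otimes H\to X^\wedge_{n+1}$. Therefore
$u_{n+1}=(\id\cdot\dif)(u_n\otimes\id)$ is an epimorphism by induction.

Since $\phi_N$ is multiplicative, \eqref{bicov} gives
\[
 \Dif\phi_Nu_n
 =\Dif\bigl(\delta_N\cdot\Dif\delta_N\cdot\ldots\cdot\Dif\delta_N\bigr)
 =\Dif\delta_N\cdot\Dif\delta_N\cdot\ldots\cdot\Dif\delta_N
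 =\phi_Nv_n .
\]
By Lemma~\ref{descent} there is a unique $\dif^\wedge$ with
$\dif^\wedge u_n=v_n$ for all $n$, and it satisfies
\[
 \phi_N\dif^\wedge=\Dif\phi_N\qquad\text{for all }N .
\]
In any given degree $\phi_N$ is a monomorphism for large $N$. So the Leibniz
rule and $(\dif^\wedge)^2=0$ are inherited from $\Dif$. We have
$\dif^\wedge_0=\dif$, and we obtain a differential calculus because the $u_n$
are epimorphisms. The differential is unique because $\dif^\wedge u_n=v_n$ is
forced.

The algebra morphism $\Delta$ commutes with the differentials on $H$, hence
everywhere by Lemma~\ref{chain}. The counit commutes with them for reasons of
degree, and the antipode does so by Lemma~\ref{antipode}.

(2) Apply Chapter~\ref{powers} to $\tilde X=H\oplus_\dif X$, and mark the
resulting objects with a tilde. By naturality of the braiding,
\[
 \tilde\phi_2(\theta\cdot\theta)
 =(\theta\otimes\eta+\eta\otimes\theta)\cdot
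  (\theta\otimes\eta+\eta\otimes\theta)
 =\theta\otimes\theta-\theta\otimes\theta=0 .
\]
Thus $\theta\cdot\theta=0$. In any graded algebra $[\theta,-]$ obeys the
Leibniz rule, and its square is the commutator with $\theta\cdot\theta$.
So $\tilde X^\wedge$ is a differential algebra.

The inclusion $i:E\to\tilde E$ is a morphism of algebras and of coalgebras.
It extends to $\hat\imath:T\to\tilde X^\wedge$, and
$\tilde\phi_N\hat\imath=i^{\otimes N}\phi_Np$ by comparison in degrees $\le1$.
Lemma~\ref{descent} gives an algebra morphism $j:X^\wedge\to\tilde X^\wedge$
with $\tilde\phi_Nj=i^{\otimes N}\phi_N$. The right side is a monomorphism in
degrees $\le N$, so $j$ is a monomorphism. It commutes with the differentials
on $H$, hence everywhere by Lemma~\ref{chain}. Its image is generated by $H$
and $X$, and $X$ is the image of $\id\cdot[\theta,-]$ on $H\otimes H$.
This is the maximal differential calculus.
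\end{proof}

The universal properties \cite[Theorem 3.17, Corollary 4.22]{BD2} come from the
same embeddings.

\begin{corollary}
Let $Y$ be a graded bialgebra generated in degrees $\le1$. Suppose that
$g_0:Y_0\to H$ and $g_1:Y_1\to X$ preserve the algebra and coalgebra structures
in degrees $\le1$. Then they extend to a unique bialgebra morphism
$G:Y\to X^\wedge$. If $Y$ is also a differential calculus and
$g_1\dif=\dif g_0$, then $G\dif=\dif^\wedge G$.
\end{corollary}

\begin{proof}
Extension by zero gives an algebra morphism $g:Y\to E$. Let
$\psi_N:Y\to E^{\otimes N}$ be the iterated comultiplication of $Y$ followed by
$g^{\otimes N}$. It is an algebra morphism, equal to $\delta_Ng$ in degrees
$\le1$. If $q_n:Y_1^{\otimes n}\to Y_n$ is the product, it follows that
$\phi_N(g_1\cdot\ldots\cdot g_1)=\psi_Nq_n$. Lemma~\ref{descent} gives an
extension $G$ of $(g_0,g_1)$ with $\phi_NG=\psi_N$ for all $N$. Since the
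$\psi_N$ are algebra morphisms, so is $G$. Uniqueness and compatibility with
the coalgebra structures are checked in degrees $\le1$. The last claim is
Lemma~\ref{chain}.
\end{proof}

\begin{remark}
In \cite{BD2} the Hopf algebra $H$ is assumed to be flat and to have an
invertible antipode. These conditions make the Hopf bimodules a braided
abelian category whose kernels and cokernels are those of $\C$. We have formed
all coimages in $\C$ and have never inverted $\sigma$, so neither condition is
needed in Theorem~\ref{main}.
\end{remark}

\appendix
\section{Appendix}

We prove the two standard facts in which the antipode occurs. The first is
contained in \cite[Sections 3.2--3.4]{BD1}.

\begin{lemma}\label{split}
The morphism $\rho$ of \eqref{rho} has the left inverse
$\lambda(\id\otimes\Pi)$, where $\Pi=\mu_l(S\otimes\id)\nu_l:V\to V$.
\end{lemma}

\begin{proof}
The antipode axiom and the anti-multiplicativity of $S$ give
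$\mu_l(\id\otimes\Pi)\nu_l=\id$ and $\Pi\mu_l=\varepsilon\otimes\Pi$. Hence
\[
 \lambda(\id\otimes\Pi)\rho\lambda
 =\lambda(\mu_r\otimes\Pi)(\id\otimes\nu_l)
 =\lambda\bigl(\id\otimes\mu_l(\id\otimes\Pi)\nu_l\bigr)=\lambda .
\]
Cancel the epimorphism $\lambda$.
\end{proof}

The first half of the next proof is Takeuchi's argument \cite{Tak}.

\begin{lemma}\label{antipode}
A graded bialgebra $Y$ has an antipode if $Y_0$ has one. If $Y$ is moreover a
bialgebra in the category of complexes, then the antipode commutes with the
differential.
\end{lemma}

\begin{proof}
Extend the antipode of $Y_0$ by zero to a graded endomorphism $s$. In the
convolution ring, $s*\id=\eta\varepsilon-r$, where $r$ vanishes in degree $0$.
Then $r^{*k}$ vanishes in degrees $<k$. So $\sum_{k\ge0}r^{*k}$ is a finite sum
in each degree, and it inverts $s*\id$. Likewise $\id*s$ is invertible.
Hence $\id$ has a convolution inverse $S$.

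In the second case $\gamma=(\m\otimes\id)(\id\otimes\Delta)$ is a morphism of
complexes, with graded inverse
$(\m\otimes\id)(\id\otimes S\otimes\id)(\id\otimes\Delta)$. Therefore
$\gamma^{-1}$ is a morphism of complexes, and so is
$S=(\id\otimes\varepsilon)\gamma^{-1}(\eta\otimes\id)$.
\end{proof}

\end{document}
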